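\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bo}{\mathscr{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\dm}{\mathsf{M}}
\newcommand{\dt}{d_{\mathsf{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
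\newcommand{\bW}{\mathbf{W}}
\newcommand{\DG}{\operatorname{Diag}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A Fej\'er--Riesz Theorem for Framelets]{A Fej\'er--Riesz Theorem for Framelets and Compactly Supported Tight Completions of Wavelet Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-tight framelet writes the squared $L_2$ norm as a signed sum of squares of wavelet coefficients. We prove that the signs can be removed from every positive definite form of this kind. In any dimension and for any dilation matrix, if a signed wavelet form is derived from a compactly supported refinable vector function and is bounded below, then it is the frame form of finitely many compactly supported generators with the same smoothness and vanishing moments. No stability assumption is needed. Three consequences follow. (1) Every such wavelet system with Bessel bound less than one is part of a compactly supported tight framelet whose discrete transform is compact and balanced. (2) Such a system is a frame if and only if, up to a scalar factor, it is the positive part of a quasi-tight framelet. (3) The oblique extension principle, read as an inequality between trigonometric polynomial matrices, characterizes these frames and gives both optimal frame bounds exactly. For compactly supported generators with positive Sobolev smoothness and no refinable structure, the factorization holds with countably many generators supported in one compact set. An example shows that strict positivity is needed for factorization within a given multiresolution analysis.
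\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background on Framelets}

Almost all framelets in use come from extension principles, which produce the whole system at once. Much less is known when some generators are prescribed, or when the system is not tight. We begin with notation.

Let $\dm$ be a $d\times d$ integer matrix whose eigenvalues exceed one in modulus. Put $\dt:=|\det\dm|$ and $\psi_{j;k}:=\dt^{j/2}\psi(\dm^j\cdot-k)$. For a vector $\psi=(\psi^1,\dots,\psi^s)^\tp$ of functions in $L_2=L_2(\R^d)$ and weights $\eps\in\R^s$, define the \emph{signed wavelet form}
\[
Q_{\psi,\eps}(f):=\sum_{\ell=1}^s\eps_\ell\sum_{j\in\Z}\sum_{k\in\Z^d}|\la f,\psi^\ell_{j;k}\ra|^2,\qquad f\in L_2 .
\]
We write $Q_\psi$ when all weights equal $1$. The \emph{optimal frame bounds} $A(\psi)$ and $B(\psi)$ are the infimum and supremum of $Q_\psi$ on the unit sphere. We call $\psi$ a \emph{framelet} if $0<A(\psi)\le B(\psi)<\infty$, and a \emph{tight framelet} if $Q_\psi=\|\cdot\|^2$. It is a \emph{quasi-tight framelet} if $B(\psi)<\infty$ and $Q_{\psi,\eps}=\|\cdot\|^2$ for some $\eps\in\{\pm1\}^s$. Its entries with $\eps_\ell=1$ then form its \emph{positive part}.

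A \emph{filter} is a matrix-valued sequence $u$ on $\Z^d$, with symbol $\wh u(\xi):=\sum_ku(k)e^{-ik\cdot\xi}$. Filters are finitely supported unless stated otherwise. In this paper a \emph{refinable vector function} is a compactly supported $\phi\in(L_2)^r$ such that $\wh\phi(\dm^\tp\xi)=\wh a(\xi)\wh\phi(\xi)$ for some filter $a$, called its mask. Here $\wh\phi(\xi):=\int\phi(x)e^{-ix\cdot\xi}dx$. We say that $\psi$ is \emph{derived from $\phi$} if $\wh\psi(\dm^\tp\xi)=\wh b(\xi)\wh\phi(\xi)$ for some filter $b$. It has \emph{$m$ vanishing moments} if $\wh\psi=\bo(|\xi|^m)$. Such estimates always refer to $\xi\to0$, and always $m\ge1$. We use the following result of Han \cite[Section~2]{han03}:
\begin{equation}\label{bessel}
\text{if $\psi$ is derived from a refinable vector function and $\wh\psi(0)=0$, then $B(\psi)<\infty$.}
\end{equation}

Let $\omega_1=0,\omega_2,\dots,\omega_{\dt}$ represent $2\pi(\dm^\tp)^{-1}\Z^d/2\pi\Z^d$. For a filter $b$ and a filter $\Theta$ with Hermitian symbol, put
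\begin{align*}
P_b(\xi)&:=[\wh b(\xi+\omega_1),\dots,\wh b(\xi+\omega_{\dt})],\\
\cM_{a,\Theta}(\xi)&:=\DG\big(\wh\Theta(\xi+\omega_1),\dots,\wh\Theta(\xi+\omega_{\dt})\big)-P_a(\xi)^*\wh\Theta(\dm^\tp\xi)P_a(\xi).
\end{align*}
The oblique extension principle (OEP) \cite{chs02,dhrs03} says that $\psi$ is a tight framelet if $\wh\phi(0)^*\wh\Theta(0)\wh\phi(0)=1$ and $P_b^*P_b=\cM_{a,\Theta}$. The case $\wh\Theta=I$ is the unitary extension principle \cite{rs97}. In that case the discrete transform is \emph{compact}: it uses finitely supported filters only, with no deconvolution.

We say that $(\phi,a)$ has \emph{$m$ sum rules} if some $1\times r$ filter $\upsilon$ satisfies $\wh\upsilon(0)\wh\phi(0)=1$ and
\[
\wh\upsilon(\dm^\tp\xi)\wh a(\xi)=\wh\upsilon(\xi)+\bo(|\xi|^m),\qquad
\wh\upsilon(\dm^\tp\xi)\wh a(\xi+\omega_i)=\bo(|\xi|^m)\quad(i\ge2).
\]
Han and Lu proved that sum rules alone suffice for quasi-tight framelets. We need the following part of their theorems.

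\begin{theorem}[\cite{hl21} for $d=1$, \cite{hl22} for all $d$]\label{thm:hl}
If $(\phi,a)$ has $m$ sum rules, then there are filters $b_0,\Theta_0$ and a vector of signs $\eps^0$ such that
\[
P_{b_0}^*\DG(\eps^0)P_{b_0}=\cM_{a,\Theta_0},\qquad \wh{b_0}\wh\phi=\bo(|\xi|^m),\qquad \wh\phi^*\wh{\Theta_0}\wh\phi=1+\bo(|\xi|^{2m}).
\]
In particular, the vector $\psi_0$ derived from $\phi$ by $b_0$ satisfies $Q_{\psi_0,\eps^0}=\|\cdot\|^2$.
\end{theorem}

(For $r=1$, apply the case $r=2$ to $(\phi,0)^\tp$ with mask $\DG(a,0)$ and keep the first components.) For $r\ge2$, Han and Lu also make the transform compact and balanced. Balancing is defined as follows. Choose an integer matrix $\mathsf N$ with $|\det\mathsf N|=r$, let $\gamma$ run through representatives of $\Z^d/\mathsf N\Z^d$, and convert scalar data $v$ into vector data $(v(\mathsf Nk+\gamma))_\gamma$. The transform has \emph{balancing order $m$} if polynomial data of degree less than $m$ give zero framelet coefficients and polynomial low-pass output at every level. With the row vector $\wh\Upsilon(\xi):=(e^{i\mathsf N^{-1}\gamma\cdot\xi})_\gamma$, this holds whenever
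\begin{equation}\label{balanced}
\wh b(\xi)\wh\Upsilon(\xi)^*=\bo(|\xi|^m),\qquad \wh a(\xi)\wh\Upsilon(\xi)^*=\wh\Upsilon(\dm^\tp\xi)^*+\bo(|\xi|^m);
\end{equation}
see \cite{han10} and \cite[Section~3]{hl21}.

Three questions arise from this theory.

\emph{When can the signs be removed?} For the form $\|\cdot\|^2$ and $d=1$, stability of the shifts of $\phi$ is enough \cite{hm05,mo06}. For $d\ge2$ the corresponding existence problem is described as unresolved in \cite{hl22}. Nonnegative trigonometric polynomials in several variables need not be sums of squares, and this obstructs the usual constructions \cite{cpss13,ls06}.

\emph{Which systems derived from $\phi$ are frames, and with which bounds?} Filter criteria are known for Riesz bases \cite{cd92,hj07} and for tight or dual framelets. They do not cover a general redundant frame, which may have no dual with wavelet structure \cite{dh02}. The general tools are the sufficient estimates of \cite{dau90} and the infinite dual Gramians of \cite{rs97}.

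\emph{Can a given wavelet system be completed to a tight one?} This is the extension problem of D.~Han \cite{dhan09} and of Christensen, Kim and Kim \cite{ckk16}; see \cite[Problem~2.6]{br20}. For finitely supported filters, \cite{ckk16} treats scalar dyadic systems on the line, completes them to dual pairs, and uses $\wh\Theta=1$.

\subsection{Our Contributions}

We answer these questions by one factorization theorem. For a filter $u$, define operators on $l_2$ spaces of column-vector sequences by
\[
(F_uv)(n):=\sum_ku(k-n)v(k),\qquad (T_uv)(n):=\sqrt{\dt}\sum_ku(k-\dm n)v(k).
\]

\begin{definition}\label{def:det}
The pair $(\phi,a)$ is \emph{detectable} if $\wh\phi(0)\ne0$ and some $r\times p$ filter $q$ satisfies
\begin{equation}\label{det}
\sum_{k\in\Z^d}\wh\phi(\xi+2\pi k)\wh\phi(\xi+2\pi k)^*+\wh q(\xi)\wh q(\xi)^*>0\quad\forall\,\xi\in\R^d,\qquad
\sum_{n=0}^\infty\|T_a^nF_q\|<\infty .
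\end{equation}
\end{definition}

If $\wh\phi(0)\ne0$ and $\phi$ has stable shifts, take $q=0$. If $r=1$ and the subdivision scheme converges in $L_2$, take $\wh q=(1-e^{-i\xi_1},\dots,1-e^{-i\xi_d})$ and use the convergence criterion of \cite{hj98}. We shall see in Theorem~\ref{thm:embed} that every refinable vector function can be enlarged to a detectable one. Below, $\cX$ denotes one fixed space $C^n(\R^d)$ or $H^\tau(\R^d)$, with $0\le n,\tau<\infty$.

Our main result is the following analogue of the Fej\'er--Riesz theorem.

\begin{theorem}\label{thm:main}
Let $\phi$ be any refinable vector function, with mask $a$ and multiplicity $r$. Let $\psi$ be derived from $\phi$ and have $m$ vanishing moments. Suppose that $\eps\in\R^s$ and $\delta>0$ satisfy
\begin{equation}\label{pos}
Q_{\psi,\eps}(f)\ge\delta\|f\|^2\qquad\forall\,f\in L_2 .
\end{equation}
Then there is a vector $\eta$, derived from a refinable vector function $\tilde\phi$ and having $m$ vanishing moments, such that
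\[
Q_{\psi,\eps}(f)=Q_\eta(f)\qquad\forall\,f\in L_2 .
\]
Moreover:
\begin{enumerate}
\item if $\phi\in\cX$, one can take $\tilde\phi\in\cX$, so that $\eta\in\cX$;
\item if $(\phi,a)$ is detectable, one can take $\tilde\phi=\phi$, and if also $d=1$, then $\dt r$ entries of $\eta$ suffice.
\end{enumerate}
\end{theorem}

The next result turns the OEP into a necessary and sufficient condition for arbitrary frames.

\begin{theorem}\label{thm:bounds}
Let $(\phi,a)$ be detectable with one sum rule. Let $\psi$ be derived from $\phi$ by a filter $b$, with $\wh\psi(0)=0$. Then
\begin{align*}
A(\psi)&=\sup\big\{\wh\phi(0)^*\wh\Theta(0)\wh\phi(0)\;:\;\cM_{a,\Theta}(\xi)\le P_b(\xi)^*P_b(\xi)\ \ \forall\,\xi\big\},\\
B(\psi)&=\inf\big\{\wh\phi(0)^*\wh\Theta(0)\wh\phi(0)\;:\;\cM_{a,\Theta}(\xi)\ge P_b(\xi)^*P_b(\xi)\ \ \forall\,\xi\big\},
\end{align*}
where $\wh\Theta$ ranges over Hermitian matrices of trigonometric polynomials. In particular, $\psi$ is a framelet if and only if $\cM_{a,\Theta}\le P_b^*P_b$ for some such $\Theta$ with $\wh\phi(0)^*\wh\Theta(0)\wh\phi(0)>0$.
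\end{theorem}

Prescribed generators can be completed from either side.

\begin{theorem}\label{thm:complete}
Let $\phi\in\cX$ be any refinable vector function, with mask $a$ and multiplicity $r$. Let $\psi$ be derived from $\phi$ and have $m$ vanishing moments.
\begin{enumerate}
\item For every $A<A(\psi)$ there is a compactly supported vector $\eta\in\cX$ with $m$ vanishing moments such that $Q_\psi-Q_\eta=A\|\cdot\|^2$. Hence $\psi$ is a framelet if and only if a multiple of $\psi$ is the positive part of a compactly supported quasi-tight framelet.
\item If $B(\psi)<1$, there are a refinable vector function $\mathring\phi\in\cX$ with mask $\mathring a$ and a filter $\mathring b$ such that
\[
\|\wh{\mathring\phi}(0)\|=1,\qquad P_{\mathring b}^*P_{\mathring b}=\cM_{\mathring a,I},
\]
and the tight framelet derived from $\mathring\phi$ by $\mathring b$ has $m$ vanishing moments and contains all entries of $\psi$. Its discrete transform is compact and has balancing order $m$.
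\end{enumerate}
If $(\phi,a)$ is detectable with $m$ sum rules, then all added generators can be derived from $\phi$. In item (2) one can then take $\wh{\mathring\phi}=\wh\theta\,(\wh\phi^\tp,0)^\tp$, where $\wh\theta$ is a $2r\times2r$ matrix of trigonometric polynomials with determinant $1$.
\end{theorem}

Finally, the refinable structure is needed only to keep the number of generators finite.

\begin{theorem}\label{thm:general}
Let $\psi$ be any compactly supported vector function in $H^\tau$, $\tau>0$, with $m$ vanishing moments. Let $\eps\in\R^s$, $c\in\R$ and $\delta>0$ satisfy $c\|\cdot\|^2+Q_{\psi,\eps}\ge\delta\|\cdot\|^2$. Then there are $\eta^1,\eta^2,\dots\in L_2$, supported in one compact set and having $m$ vanishing moments, such that
\[
c\|\cdot\|^2+Q_{\psi,\eps}=\sum_{i=1}^\infty Q_{\eta^i}.
\]
\end{theorem}

Some remarks are in order.

\begin{enumerate}
\item Hypothesis \eqref{pos} concerns only the sum over all scales. The one-scale matrix $P_b^*\DG(\eps)P_b$ may be indefinite. The theorem shows that a single correction $\cM_{a,\Theta}$, which cancels across scales, makes this matrix a sum of squares of trigonometric polynomials.

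\item By Theorem~\ref{thm:complete}, every biorthogonal wavelet, dual framelet or quasi-tight framelet derived from a refinable vector function becomes, after scaling, part of a compactly supported tight framelet. The choice $\psi=0$ gives a tight version of Theorem~\ref{thm:hl} for detectable pairs in every dimension. To make the transform compact we pad $\phi$ with zeros, a device also used in the examples of \cite{hl21}.

\item The constraints in Theorem~\ref{thm:bounds} are linear in $\Theta$, and the proof shows that their defects can be taken to be sums of squares. Bounding the degrees therefore gives semidefinite programs whose values converge to the optimal frame bounds. The matrix $\wh\Theta$ is allowed to be indefinite (Example~\ref{ex:haar}).

\item We do not bound the number of generators for $d\ge2$. Strict positivity cannot be dropped in item (2) of Theorem~\ref{thm:main} (Example~\ref{ex:sharp}). If exponential decay may replace compact support, then one added generator suffices for stable scalar dyadic systems on the line (Corollary~\ref{cor:one}).

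\item The proof uses several known ideas. Obtaining $\Theta$ from a constrained minimum is the storage function method of Willems \cite{wil72}, which also supplies the word ``detectable''; sub-actions in ergodic optimization \cite{bou00} are a scalar relative. Schur complement proofs of Fej\'er--Riesz theorems appear in \cite{dri04,dw05}. Sums of squares and semidefinite programming were applied to tight framelets in \cite{cpss13,ls06}. The refinability of products of refinable functions goes back to \cite{dm93}.
\end{enumerate}

\subsection{Paper Structure}

Section~\ref{sec:aux} collects auxiliary results. Section~\ref{sec:factor} contains the central argument, which factors a positive form for a detectable pair. In Section~\ref{sec:embed} we enlarge an arbitrary refinable vector function to a detectable one and prove Theorem~\ref{thm:main}. Theorems~\ref{thm:bounds} and~\ref{thm:complete} are proved in Section~\ref{sec:complete}, and Theorem~\ref{thm:general} in Section~\ref{sec:general}. Section~\ref{sec:ex} gives two examples.

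\section{Auxiliary Results on Filters and Local Operators}\label{sec:aux}

We write $uv$, $u^*$ and $u^\uparrow$ for the filters with symbols $\wh u\wh v$, $\wh u^*$ and $\wh u(\dm^\tp\cdot)$. A filter is \emph{analytic} if it decays exponentially; equivalently, its symbol is real-analytic. Direct calculation gives
\[
F_uF_v=F_{uv},\qquad F_u^*=F_{u^*},\qquad T_uF_v=T_{uv},\qquad F_uT_v=T_{u^\uparrow v}.
\]
Define
\[
\partial\Theta:=F_\Theta-T_a^*F_\Theta T_a .
\]
In the frequency domain, with the frequencies $\xi+\omega_i$ grouped together, the operators $\partial\Theta$ and $T_b^*\DG(\eps)T_b$ act as the matrices $\cM_{a,\Theta}(\xi)$ and $P_b(\xi)^*\DG(\eps)P_b(\xi)$. Identities and inequalities between these operators are thus equivalent to the same statements for the matrices. From now on we write $\eps$ for $\DG(\eps)$.

Put $(\cA_jf)(k):=\int f(x)\phi_{j;k}(x)\,dx\in\C^r$. The operators $\cA_j:L_2\to l_2$ have the same finite norm, and $\cA_j=T_a\cA_{j+1}$. If $\psi$ is derived from $\phi$ by $b$, then
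\begin{equation}\label{Qform}
Q_{\psi,\eps}(\bar f)=\sum_{j\in\Z}\la T_b^*\eps T_b\cA_jf,\cA_jf\ra .
\end{equation}
The first condition in \eqref{det} says that $\cA_0\cA_0^*+F_qF_q^*$ is bounded below. Equivalently, every $v\in l_2$ has the form $\cA_0f+F_qu$.

The first lemma is the standard telescoping argument behind the OEP.

\begin{lemma}\label{lem:tel}
For $f\in L_2$ we have $\cA_jf\to0$ as $j\to-\infty$. For every analytic filter $\Theta$,
\[
\lim_{J\to\infty}\sum_{j=1-J}^{J}\la(\partial\Theta)\cA_jf,\cA_jf\ra=\wh\phi(0)^*\wh\Theta(0)\wh\phi(0)\,\|f\|^2 .
\]
\end{lemma}

\begin{proof}
The sum equals $\la F_\Theta\cA_Jf,\cA_Jf\ra-\la F_\Theta\cA_{-J}f,\cA_{-J}f\ra$, and each limit may be checked on a dense set. If $f$ has compact support, then $\cA_{-J}f$ has boundedly many nonzero entries. Each is at most $\|f\|$ times the $L_2$ norm of $\phi$ on a set whose measure tends to zero. If $\wh f$ has compact support and $J$ is large, then
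\[
\la F_\Theta\cA_Jf,\cA_Jf\ra=(2\pi)^{-d}\int|\wh f(-\xi)|^2\,(\wh\phi^*\wh\Theta\wh\phi)\big((\dm^\tp)^{-J}\xi\big)\,d\xi,
\]
and dominated convergence applies.
\end{proof}

For a multi-index $\mu$, let $\nabla^\mu(\xi):=\prod_j(1-e^{-i\xi_j})^{\mu_j}$. Periodic means $2\pi\Z^d$-periodic.

\begin{lemma}\label{lem:div}
Let $h$ be periodic and real-analytic with values in a Banach space, and let $h=\bo(|\xi|^n)$. Then $h=\sum_{|\mu|=n}\nabla^\mu h_\mu$, where each $h_\mu$ is periodic and real-analytic and $\|h_\mu\|_\infty\le C\|h\|_{C^n}$. If $h$ is a trigonometric polynomial, so are the $h_\mu$.
\end{lemma}

\begin{proof}
For $n\ge1$ we have $h=\sum_j(1-e^{-i\xi_j})h_j$, where
\[
h_j(\xi):=\frac{h(0,\dots,0,\xi_j,\dots,\xi_d)-h(0,\dots,0,\xi_{j+1},\dots,\xi_d)}{1-e^{-i\xi_j}} .
\]
Each $h_j$ belongs to the same class as $h$. Moreover $h_j=\bo(|\xi|^{n-1})$ and $\|h_j\|_{C^{n-1}}\le C\|h\|_{C^n}$. Now use induction.
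\end{proof}

\begin{lemma}\label{lem:g}
If $\wh\phi(0)\ne0$, there is an $N\times r$ filter $g$ with the following properties.
\begin{enumerate}
\item $\wh g\wh\phi=\bo(|\xi|^m)$.
\item Let $h$ be periodic and real-analytic, with values in the operators from $\C^r$ to a Hilbert space, and let $h\wh\phi=\bo(|\xi|^m)$. Then $h=\tilde h\wh g$ with $\tilde h$ periodic and real-analytic. If $h$ is a trigonometric polynomial, so is $\tilde h$.
\item $\wh g(\xi)$ is injective for $\xi\notin2\pi\Z^d$, and $\ker\wh g(0)=\C\wh\phi(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a constant row $v$ with $v\wh\phi(0)=1$. Choose a column $w$ of trigonometric polynomials with $w=\wh\phi/(v\wh\phi)+\bo(|\xi|^m)$. Let $\wh g$ consist of the rows of $I-wv$ and the rows $\nabla^\mu v$ with $|\mu|=m$. Items (1) and (3) are immediate. For item (2), write $h=h(I-wv)+(hw)v$ and apply Lemma~\ref{lem:div} to $hw=\bo(|\xi|^m)$.
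\end{proof}

By item (2), $g^\uparrow a=\breve ag$ for some filter $\breve a$. Hence $F_gT_a=T_{\breve a}F_g$, and for every analytic filter $Z$,
\begin{equation}\label{cob}
\partial(g^*Zg)=F_g^*\big(F_Z-T_{\breve a}^*F_ZT_{\breve a}\big)F_g .
\end{equation}

We shall work with orthogonal sums of $L_2$ and sequence spaces, in which each coordinate has a \emph{position} in $\R^d$. The value $f(x)$ has position $x$. The $k$th entry of a sequence of level $j\ge0$ has position $\dm^{-j}k$; the level is $0$ unless specified. Let $1_n$ be the projection onto the coordinates with position in $n+[0,1)^d$. A bounded operator $L$ is \emph{local} if $1_nL1_{n'}=0$ for $|n-n'|$ large. It is \emph{exponentially local} if $\|1_nL1_{n'}\|\le Ce^{-c|n-n'|}$ with $c>0$. Both classes are closed under products, adjoints and linear changes of all positions.

Integer translations identify such a space $\cH$ with $l_2(\Z^d;\cH_0)$, where $\cH_0:=1_0\cH$. If $L$ commutes with these translations, then $(Lx)_n=\sum_kL_kx_{n+k}$, and $L$ has the \emph{symbol} $L(\xi):=\sum_kL_ke^{-ik\cdot\xi}$. The symbol is a trigonometric polynomial exactly when $L$ is local. It is real-analytic in the operator norm exactly when $L$ is exponentially local. The same applies to the lattice $\dm\Z^d$, in which case we speak of the \emph{polyphase symbol}.

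\begin{lemma}\label{lem:sos}
Let $g$ be a filter. Let $G',G''$ be self-adjoint operators on $l_2(\Z^d;\C^N)$ that commute with translations by $\dm\Z^d$. Suppose that $G'$ is local, that $G''$ is exponentially local with $G''\ge\kappa I$ for some $\kappa>0$, and that $F_g^*G'F_g=F_g^*G''F_g$. Then $F_g^*G'F_g=T_{\gamma g}^*T_{\gamma g}$ for some filter $\gamma$.
\end{lemma}

\begin{proof}
Pass to polyphase symbols, and let $\mathbf g$ be that of $F_g$. The matrix $X:=G''-G'$ is a real-analytic solution of $\mathbf g^*X\mathbf g=0$. This is a linear system whose coefficients are Laurent polynomials in $z_j=e^{-i\xi_j}$. Its Laurent polynomial solutions form a module with finitely many generators $X_i$.

The ring of holomorphic germs at a point of the torus is flat over the Laurent polynomial ring \cite{ser56}. Hence, near every point, $X=\sum_ih_iX_i$ with analytic $h_i$. A partition of unity gives a global representation with continuous $h_i$. Approximating each $h_i$ uniformly by a trigonometric polynomial, we obtain a polynomial solution $\tilde X$ with $\|\tilde X-X\|_\infty\le\kappa/2$.

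Since $\tilde X^*$ is also a solution, $G:=G'+(\tilde X+\tilde X^*)/2$ satisfies $\mathbf g^*G\mathbf g=\mathbf g^*G'\mathbf g$. It is a trigonometric polynomial with $G\ge\frac\kappa2I$. By Dritschel's theorem \cite{dri04}, every strictly positive definite matrix of trigonometric polynomials in any number of variables equals $C^*C$ for a rectangular matrix $C$ of trigonometric polynomials. Finally, $C$ is the polyphase symbol of $T_\gamma$ for some filter $\gamma$.
\end{proof}

\section{Factorization for Detectable Refinable Vector Functions}\label{sec:factor}

The next proposition is the main step. We add auxiliary inputs at all scales, minimize the fine-scale part of the form subject to given coefficients at level zero, and compare two consecutive scales.

\begin{prop}\label{prop:key}
Let $(\phi,a)$ be detectable, and let $g$ be as in Lemma~\ref{lem:g}. Let $\psi$ be derived from $\phi$ by $b$, have $m$ vanishing moments, and satisfy \eqref{pos}. Then there are a filter $Z=Z^*$ and operators $G',G''$ as in Lemma~\ref{lem:sos} such that
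\begin{equation}\label{key}
T_b^*\eps T_b+\partial(g^*Zg)=F_g^*G'F_g=F_g^*G''F_g .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:g}, $b=\beta g$ for some filter $\beta$. Applying \eqref{bessel} to the function with Fourier transform $\wh g\wh\phi$ gives
\begin{equation}\label{gbessel}
\sum_{j\in\Z}\|F_g\cA_jf\|^2\le C_g\|f\|^2 .
\end{equation}
Put $\kappa:=\delta/(2C_g)$ and $W:=T_\beta^*\eps T_\beta-\kappa I$. By \eqref{pos} and \eqref{Qform},
\begin{equation}\label{Wpos}
\sum_{j\in\Z}\la WF_g\cA_jf,F_g\cA_jf\ra\ge\tfrac\delta2\|f\|^2 .
\end{equation}

\emph{Step 1: auxiliary inputs.} Let $q$ be as in \eqref{det}. Define
\[
\cH:=L_2\oplus\bigoplus_{j\ge0}l_2(\Z^d;\C^p),\qquad
\cK:=\bigoplus_{j\ge1}l_2(\Z^d;\C^N)\oplus\bigoplus_{j\ge0}l_2(\Z^d;\C^p),
\]
where a summand with index $j$ has level $j$. For $x=(f,(u_j)_{j\ge0})\in\cH$ and $0<\tau<1$, set
\[
y_j:=\cA_jf+\tau z_j,\qquad z_j:=\sum_{i\ge\max(j,0)}T_a^{i-j}F_qu_i,\qquad j\in\Z .
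\]
By \eqref{det} and Young's inequality, $\sum_j\|z_j\|^2\le C\|u\|^2$. Together with \eqref{gbessel} and \eqref{Wpos}, this gives a constant $C_1$, independent of $\tau$, such that
\[
\sum_{j\in\Z}\la WF_gy_j,F_gy_j\ra+\|u\|^2\ge\tfrac\delta2\|f\|^2-C_1\tau\|f\|\|u\|+(1-C_1\tau^2)\|u\|^2 .
\]
Fix $\tau$ so small that the right side is at least $\delta'\|x\|^2$ for some $\delta'>0$.

Define $Y:\cH\to l_2(\Z^d;\C^r)$ and $R:\cH\to\cK$ by
\[
Yx:=y_0,\qquad Rx:=\big((F_gy_j)_{j\ge1},(u_j)_{j\ge0}\big).
\]
Let $\bW$ act on $\cK$ by $W$ on each summand of the first kind and by the identity on the others. Put $K:=R^*\bW R$. These operators are bounded and commute with integer translations. They are local, because $\phi$ and all filters have compact support and $\sum_{j\ge0}\|\dm^{-j}\|<\infty$.

For $j<0$ we have $y_j=T_ay_{j+1}$. So if $Yx=0$, then $y_j=0$ for all $j\le0$. Using also \eqref{det}, we obtain
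\begin{equation}\label{coercive}
\la Kx,x\ra\ge\delta'\|x\|^2\quad\forall\,x\in\ker Y,\qquad
YY^*\ge\cA_0\cA_0^*+\tau^2F_qF_q^*\ge cI,\quad c>0 .
\end{equation}

\emph{Step 2: a Schur complement.} Let $\Pi:=I-Y^*(YY^*)^{-1}Y$ be the orthogonal projection onto $\ker Y$. Define
\[
\Gamma:=\Pi(\Pi K\Pi+I-\Pi)^{-1}\Pi\ge0,\qquad X:=(I-\Gamma K)Y^*(YY^*)^{-1}.
\]
By \eqref{coercive}, these operators exist and have real-analytic symbols. From $\Gamma K\Pi=\Pi$, $\Gamma K\Gamma=\Gamma$ and $Y\Gamma=0$ we get
\[
YX=I,\qquad XY=I-\Gamma K,\qquad K=(XY)^*K(XY)+K\Gamma K .
\]
Let $\Theta_*$ be the analytic filter with $F_{\Theta_*}=X^*KX$, and put $\Xi:=\bW R\Gamma R^*\bW\ge0$. The last identity becomes
\begin{equation}\label{schur}
\la Kx,x\ra=\la F_{\Theta_*}Yx,Yx\ra+\la\Xi Rx,Rx\ra,\qquad x\in\cH .
\end{equation}

\emph{Step 3: vanishing moments.} Let $e(\xi)\in\cH_0$ have $f(t)=e^{-i\xi\cdot t}$ on $[0,1)^d$ and $u=0$. Local operators can be applied to the plane wave $(e^{-i\xi\cdot t},0)$. For this input,
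\[
y_j(k)=\dt^{-j/2}e^{-ik\cdot\zeta_j}\wh\phi(\zeta_j),\qquad \zeta_j:=(\dm^\tp)^{-j}\xi .
\]
Thus $Y(\xi)e(\xi)=\wh\phi(\xi)$. Also, every coordinate of the real-analytic function $R(\xi)e(\xi)$ is either $0$ or an entry of some $\dt^{-j/2}e^{-ik\cdot\zeta_j}\wh g(\zeta_j)\wh\phi(\zeta_j)$. All its derivatives of order less than $m$ therefore vanish at $0$, so $Re=\bo(|\xi|^m)$. On the level of symbols,
\[
RX\wh\phi=RXYe=(I-R\Gamma R^*\bW)Re=\bo(|\xi|^m).
\]
Lemma~\ref{lem:g} gives an exponentially local operator $H$, commuting with integer translations, such that $RX=HF_g$. Hence $\Theta_*=g^*Z_*g$, where $Z_*$ is the analytic filter with $F_{Z_*}=H^*\bW H$.

\emph{Step 4: comparison of two scales.} For $x=(f,u_0,u_1,\dots)$ define
\[
x':=\big(\dt^{1/2}f(\dm\cdot),0,u_0,u_1,\dots\big).
\]
Then $y_{j+1}(x')=y_j(x)$ for $j\ge0$, and $Yx'=T_aYx$. Consequently
\begin{equation}\label{shift}
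\la Kx',x'\ra=\la WF_gYx,F_gYx\ra+\la Kx,x\ra,\qquad Rx'=\sigma(F_gYx,Rx).
\end{equation}
Here $\sigma:l_2(\Z^d;\C^N)\oplus\cK\to\cK$ is the isometry
\[
\sigma\big(w,((w_1,w_2,\dots),(u_0,u_1,\dots))\big):=\big((w,w_1,\dots),(0,u_0,\dots)\big).
\]
It moves position $t$ to position $\dm^{-1}t$.

Take $x=Xv$. Then $Yx=v$ and $\la Kx,x\ra=\la F_{\Theta_*}v,v\ra$. Moreover $Rx'=\Lambda F_gv$, where $\Lambda w:=\sigma(w,Hw)$. Evaluating $\la Kx',x'\ra$ by \eqref{shift} and by \eqref{schur}, we find
\[
\la WF_gv,F_gv\ra+\la F_{\Theta_*}v,v\ra=\la F_{\Theta_*}T_av,T_av\ra+\la\Xi\Lambda F_gv,\Lambda F_gv\ra .
\]
In other words,
\begin{equation}\label{exact}
T_b^*\eps T_b+\partial\Theta_*=F_g^*\big(\kappa I+\Lambda^*\Xi\Lambda\big)F_g .
\end{equation}
The operator $\sigma^*\Xi\sigma$ is nonnegative and exponentially local, and it commutes with translations by $\dm\Z^d$. The same is therefore true of $\Lambda^*\Xi\Lambda$.

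\emph{Step 5: truncation.} Choose a finitely supported $Z=Z^*$ with $\wh Z$ uniformly close to $\wh{Z_*}$, and put $E:=Z-Z_*$. By \eqref{cob} and \eqref{exact}, identity \eqref{key} holds with
\[
G':=T_\beta^*\eps T_\beta+F_Z-T_{\breve a}^*F_ZT_{\breve a},\qquad
G'':=\kappa I+\Lambda^*\Xi\Lambda+F_E-T_{\breve a}^*F_ET_{\breve a}.
\]
The operator $G'$ is local, and $G''\ge\frac\kappa2I$ once $\|\wh E\|_\infty$ is small.
\end{proof}

\begin{cor}\label{cor:filter}
Under the hypotheses of Proposition~\ref{prop:key}, there are filters $\Theta=\Theta^*$ and $c$ with
\[
T_b^*\eps T_b+\partial\Theta=T_c^*T_c,\qquad \wh\phi^*\wh\Theta\wh\phi=\bo(|\xi|^{2m}),\qquad \wh c\,\wh\phi=\bo(|\xi|^m).
\]
The vector $\eta$ derived from $\phi$ by $c$ satisfies $Q_\eta=Q_{\psi,\eps}$. If $d=1$, one can take $c$ with at most $\dt r$ rows.
\end{cor}

\begin{proof}
Take $\Theta:=g^*Zg$ and $c:=\gamma g$, with $\gamma$ from Lemma~\ref{lem:sos}. Summing over all scales and using \eqref{Qform} and Lemma~\ref{lem:tel}, we get $Q_\eta=Q_{\psi,\eps}$.

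If $d=1$, the Laurent polynomials form a principal ideal domain. The module generated by the rows of $g$ then has a basis $g_0$ with at most $r$ rows, and $c=\gamma_0g_0$. The polyphase symbol of $T_{\gamma_0}^*T_{\gamma_0}$ is positive semidefinite of size at most $\dt r$. By the matrix Fej\'er--Riesz theorem (see \cite{dri04}), it has a square polynomial factor. Use that factor in place of $\gamma_0$.
\end{proof}

\section{Detectable Enlargements and Proof of Theorem~\ref{thm:main}}\label{sec:embed}

For a mask $a$, let $a_n$ be the iterated mask, with symbol $\dt^n\,\wh a((\dm^\tp)^{n-1}\xi)\cdots\wh a(\xi)$. Then
\[
\phi=\sum_ka_n(k)\phi(\dm^n\cdot-k),\qquad (T_a^nv)(l)=\dt^{-n/2}\sum_ka_n(k-\dm^nl)v(k).
\]
We first need a smooth partition of unity with a convergent subdivision scheme. Results of this type are known (cf.\ \cite{han03}); we include a proof of the exact statement required.

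\begin{lemma}\label{lem:chi}
For every $n_0\ge1$ there is a scalar refinable function $\chi\in C^{n_0}$, with mask $\alpha$, such that $\sum_k\chi(\cdot-k)=1$, $\wh\alpha(0)=1$, $\wh\alpha(\omega_i)=0$ for $i\ge2$, and
\begin{equation}\label{chi}
\sup_{k\in\Z^d}|\alpha_n(k)-\chi(\dm^{-n}k)|\le C\|\dm^{-n}\|\qquad\forall\,n\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ run through representatives of $\Z^d/\dm\Z^d$, and put
\[
h(\xi):=\Big|\dt^{-1}\sum_\gamma e^{-i\gamma\cdot\xi}\Big|^2\prod_{j=1}^d\frac{2+\cos\xi_j}{3}.
\]
Then $h(0)=1$, $0\le h<1$ off $2\pi\Z^d$, and $h$ vanishes to second order at each $\omega_i$ with $i\ge2$. Choose a norm on $\R^d$ with $|\dm^\tp\xi|\ge\lambda|\xi|$ for some $\lambda>1$. Let $\rho(\xi)$ be the distance from $\xi$ to $2\pi\Z^d$ in this norm. For a large integer $t_0$,
\begin{equation}\label{lyap}
h(\xi)^{t_0}\rho(\xi)\le\lambda^{-1}\rho(\dm^\tp\xi)\qquad\forall\,\xi .
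\end{equation}
Indeed, near $0$ this follows from $h\le1$. Near the other $\omega_i$ it follows from the double zero of $h$. On the rest of the torus, $\sup h<1$ and $\inf\rho(\dm^\tp\cdot)>0$.

For an integer $t\ge1$, set
\[
\wh\alpha:=h^{t_0t},\qquad p_n(\xi):=\prod_{j=1}^n\wh\alpha\big((\dm^\tp)^{-j}\xi\big),\qquad \wh\chi:=\lim_np_n,\qquad D_n:=(\dm^\tp)^n[-\pi,\pi]^d .
\]
Fix an open ball $U$ about $0$ with $\dm^\tp U\subset D_0$. For $\xi\in D_n\setminus U$, let $k\le n$ be the largest integer for which $\zeta:=(\dm^\tp)^{-k}\xi\notin U$. Then $\zeta\in D_0\setminus U$. So $\rho(\zeta)$ is bounded below and $|\xi|\le C\|\dm^\tp\|^k$. By \eqref{lyap}, $p_n(\xi)\le p_k(\xi)\le C\lambda^{-kt}$. For $t$ large this gives, uniformly in $n$,
\[
p_n(\xi)\le C(1+|\xi|)^{-d-n_0-1},\qquad \xi\in D_n .
\]
The same bound holds for $\wh\chi$ on $\R^d$, so the compactly supported distribution $\chi$ belongs to $C^{n_0}$. Also $\wh\chi(0)=1$ and $\wh\chi(2\pi k)=0$ for $k\ne0$, which gives the partition of unity.

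Finally, $\alpha_n(k)=(2\pi)^{-d}\int_{D_n}p_n(\xi)e^{i\xi\cdot\dm^{-n}k}d\xi$. On $D_n$ we have
\[
|p_n-\wh\chi|=p_n\big|1-\wh\chi((\dm^\tp)^{-n}\xi)\big|\le C\|\dm^{-n}\|\,|\xi|\,p_n .
\]
Off $D_n$ we have $1\le C\|\dm^{-n}\|\,|\xi|$. Integration yields \eqref{chi}.
\end{proof}

\begin{theorem}\label{thm:embed}
Let $\phi\in\cX$ be any refinable vector function and let $m\ge1$. There is a refinable vector function $\tilde\phi\in\cX$, with mask $\tilde a$, such that $(\tilde\phi,\tilde a)$ is detectable with $m$ sum rules, and each entry of $\phi$ is a finite linear combination of integer shifts of the entries of $\tilde\phi$.
\end{theorem}

\begin{proof}
Take $\chi$ from Lemma~\ref{lem:chi}, smooth enough that multiplication by $\chi$ preserves $\cX$. Choose a large closed ball $\Omega$, in a norm for which $\dm^{-1}$ is a strict contraction, such that
\[
\operatorname{supp}\chi\subset\Omega,\qquad \dm^{-1}(\Omega+k)\subset\Omega\quad\text{for all }k\in\operatorname{supp}\alpha .
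\]
Let $\cS$ consist of all functions $p+\sum_kv(k)\phi(\cdot-k)$, where $p$ is a polynomial of degree less than $m$ and $v$ is an arbitrary sequence of rows. This space is invariant under integer shifts and under $h\mapsto h(\dm^{-1}\cdot)$. Its restriction to $\Omega$ is finite-dimensional. Let the column $e$ be an orthonormal basis of this restriction in $L_2(\Omega)$, extended by zero outside $\Omega$. Define
\[
\tilde\phi:=\chi e\in\cX .
\]
The identity $\phi=\sum_l\chi(\cdot-l)\phi$ expresses $\phi$ through finitely many shifts of $\tilde\phi$.

For $k\in\operatorname{supp}\alpha$ there is a matrix $S_k$ with $e(\dm^{-1}(x+k))=S_ke(x)$ on $\Omega$. Multiplying the refinement equation of $\chi$ by $e$, we see that $\tilde\phi$ is refinable with mask $\tilde a(k):=\alpha(k)S_k$. For admissible indices $k_1,\dots,k_n$ and $k=\dm^{n-1}k_1+\dots+k_n$, we have $S_{k_1}\cdots S_{k_n}e(x)=e(\dm^{-n}(x+k))$ on $\Omega$. Hence
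\begin{equation}\label{iter}
\tilde a_n(k)=\alpha_n(k)\int_\Omega e(\dm^{-n}(x+k))\,e(x)^*dx .
\end{equation}

\emph{Sum rules.} Choose a filter $\upsilon$ with $\wh\upsilon(\xi)=\int_\Omega e^{i\xi\cdot x}e(x)^*dx+\bo(|\xi|^m)$. Since $\cS$ contains the polynomials of degree less than $m$, we have $\wh\upsilon(\xi)e(x)=e^{i\xi\cdot x}+\bo(|\xi|^m)$ in $L_2(\Omega)$. It follows that $\wh\upsilon(\dm^\tp\xi)S_k=e^{i\xi\cdot k}\wh\upsilon(\xi)+\bo(|\xi|^m)$. Therefore
\[
\wh\upsilon(\dm^\tp\xi)\wh{\tilde a}(\xi+\omega_i)=\wh\alpha(\omega_i)\wh\upsilon(\xi)+\bo(|\xi|^m).
\]
Also $\wh\upsilon(0)\wh{\tilde\phi}(0)=\int\chi=1$. So $(\tilde\phi,\tilde a)$ has $m$ sum rules, and $\wh{\tilde\phi}(0)\ne0$.

\emph{Detectability.} Let $\cA_j$ be the analysis operators of $\tilde\phi$, and put $(\mathcal Ef)(k):=\int f(x)e(x-k)\,dx$. Define the filter $q$ by $F_q:=I-\cA_0\mathcal E^*$. Every $v$ equals $\cA_0\mathcal E^*v+F_qv$, which gives the first condition in \eqref{det}.

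The operator $T_{\tilde a}^nF_q=T_{\tilde a}^n-\cA_{-n}\mathcal E^*$ has entries $\dt^{-n/2}\varkappa_n(k-\dm^nl)$, where by \eqref{iter}
\[
\varkappa_n(k)=\int_\Omega\big[\alpha_n(k)-\chi(\dm^{-n}(x+k))\big]\,e(\dm^{-n}(x+k))\,e(x)^*dx .
\]
By \eqref{chi} and the Lipschitz continuity of $\chi$, the bracket is at most $C\|\dm^{-n}\|$ in modulus. The Cauchy--Schwarz inequality gives
\[
\sum_k\|\varkappa_n(k)\|^2\le C\|\dm^{-n}\|^2\sum_k\int_\Omega\|e(\dm^{-n}(x+k))\|^2dx\le C\|\dm^{-n}\|^2\dt^n .
\]
The support of $\varkappa_n$ lies in $\dm^n\Omega-\Omega$, and the translates of this set by $\dm^n\Z^d$ have overlap bounded independently of $n$. Hence $\|T_{\tilde a}^nF_q\|\le C\|\dm^{-n}\|$, which is summable.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
If $(\phi,a)$ is detectable, apply Corollary~\ref{cor:filter}. Otherwise take $\tilde\phi$ from Theorem~\ref{thm:embed}. Then $\psi$ is also derived from $\tilde\phi$, and Corollary~\ref{cor:filter} applies to $(\tilde\phi,\tilde a)$.
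\end{proof}

\section{Proofs of Theorems~\ref{thm:bounds} and~\ref{thm:complete}}\label{sec:complete}

Theorem~\ref{thm:hl} writes $\|\cdot\|^2$ as a signed wavelet form derived from $\phi$. The results of Section~\ref{sec:factor} therefore apply to $Q_\psi-A\|\cdot\|^2$ and to $B\|\cdot\|^2-Q_\psi$. We use $b_0,\eps^0,\Theta_0$ from that theorem, so that $T_{b_0}^*\eps^0T_{b_0}=\partial\Theta_0$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:bounds}}]
If $\partial\Theta\le T_b^*T_b$, then \eqref{Qform} and Lemma~\ref{lem:tel} give $\wh\phi(0)^*\wh\Theta(0)\wh\phi(0)\le A(\psi)$.

Conversely, let $A<A(\psi)$. Apply Corollary~\ref{cor:filter}, with $m=1$, to the filters $(b,b_0)$ and the weights $(1,-A\eps^0)$. We obtain $\Theta'$ with $\wh\phi(0)^*\wh{\Theta'}(0)\wh\phi(0)=0$ and
\[
T_b^*T_b-A\,\partial\Theta_0+\partial\Theta'=T_c^*T_c\ge0 .
\]
Thus $\Theta:=A\Theta_0-\Theta'$ is admissible and has value $A$. The formula for $B(\psi)$ is proved in the same way, using the weights $(-1,B\eps^0)$ for $B>B(\psi)$.
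\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:complete}}]
By Theorem~\ref{thm:embed}, we may assume that $(\phi,a)$ is detectable with $m$ sum rules. Item (1) is Corollary~\ref{cor:filter} applied to $Q_\psi-AQ_{\psi_0,\eps^0}$. We prove item (2) in three steps.

\emph{Step 1: a positive definite solution.} Apply Proposition~\ref{prop:key} to $Q_{\psi_0,\eps^0}-Q_\psi$, and put $\Theta_1:=\Theta_0+g^*Zg$. Then
\begin{equation}\label{theta1}
\partial\Theta_1-T_b^*T_b=F_g^*G'F_g=F_g^*G''F_g,\qquad \wh\phi^*\wh{\Theta_1}\wh\phi=1+\bo(|\xi|^{2m}),
\end{equation}
where $G'$ is local and $G''\ge\kappa I$ for some $\kappa>0$. Iterating, we get
\[
F_{\Theta_1}\ge\kappa F_g^*F_g+(T_a^n)^*F_{\Theta_1}T_a^n .
\]
Every $v$ has the form $\cA_0f+F_qu$. So $T_a^nv=\cA_{-n}f+T_a^nF_qu\to0$, by Lemma~\ref{lem:tel} and \eqref{det}. Hence $\wh{\Theta_1}\ge\kappa\wh g^*\wh g$. By item (3) of Lemma~\ref{lem:g} and $\wh\phi(0)^*\wh{\Theta_1}(0)\wh\phi(0)=1$, the matrix $\wh{\Theta_1}(\xi)$ is positive definite for every $\xi$.

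\emph{Step 2: construction of $\theta$.} Pad with $r$ zeros:
\[
\phi^\sharp:=\begin{bmatrix}\phi\\0\end{bmatrix},\qquad a^\sharp:=\DG(a,0),\qquad b^\sharp:=[b,0],\qquad g^\sharp:=\DG(g,I_r).
\]
Fix $\mathsf N$ with $|\det\mathsf N|=2r$ and the corresponding $\wh\Upsilon$. The vector $p:=(\wh{\Theta_1}^{1/2}\wh\phi,0)$ satisfies $\|p\|=1+\bo(|\xi|^{2m})$. The group $SU(2r)$ acts transitively on the unit sphere. So near $0$ there is a smooth $SU(2r)$-valued function $U$ with
\[
Up=\|p\|\,(2r)^{-1/2}\wh\Upsilon^* .
\]
Write $U=U(0)\exp L$ near $0$, multiply $L$ by a cutoff function, and extend periodically. Then
\[
\theta_*:=U\DG\big(\wh{\Theta_1}^{1/2},\wh{\Theta_1}^{-1/2}\big)
\]
is a smooth map from the torus to $SL_{2r}(\C)$, and it is smoothly homotopic to $I$.

Subdividing the homotopy, we write $\theta_*$ as a finite product of maps close to $I$. By Gaussian elimination, each of these is a product of elementary matrices $I+h(\xi)E_{ij}$, where $i\ne j$ and $h$ is smooth and periodic. Approximate each $h$ in $C^{2m}$ by a trigonometric polynomial with the same derivatives up to order $2m$ at $0$. This gives a filter $\theta$ with $\det\wh\theta=1$ and $\wh\theta=\theta_*+\bo(|\xi|^{2m})$, such that $\wh\theta$ is as close to $\theta_*$ in $C^{2m}$ as we please. In particular,
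\begin{equation}\label{jet}
\wh\theta\,\wh{\phi^\sharp}=(2r)^{-1/2}\wh\Upsilon^*+\bo(|\xi|^{m}).
\end{equation}

\emph{Step 3: factorization.} We first record an observation. Let $D$ be Hermitian, periodic and real-analytic with $D=\bo(|\xi|^{2m})$. By Lemma~\ref{lem:div}, $D=\sum_{|\mu|=|\nu|=m}\ol{\nabla^\mu}D_{\mu\nu}\nabla^\nu$, since $\ol{\nabla^\mu}$ and $\nabla^\mu$ differ by a unit. By Lemma~\ref{lem:g}, each $\nabla^\nu I_{2r}$ is a polynomial left multiple of $\wh{g^\sharp}$. Hence
\[
D=\wh{g^\sharp}^*Z_D\,\wh{g^\sharp},\qquad \|Z_D\|_\infty\le C\|D\|_{C^{2m}},
\]
where $Z_D$ is Hermitian and real-analytic, and is a trigonometric polynomial if $D$ is.

Put $\Theta^\sharp:=\theta^*\theta$, and let $\partial^\sharp$ be the operation $\partial$ for the mask $a^\sharp$. Formula \eqref{cob} holds for $g^\sharp$ with $\DG(\breve a,0)$. Apply the observation to the small matrix $D=\wh{\Theta^\sharp}-\DG(\wh{\Theta_1},\wh{\Theta_1}^{-1})$. With \eqref{theta1}, this gives
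\[
\partial^\sharp\Theta^\sharp-T_{b^\sharp}^*T_{b^\sharp}=F_{g^\sharp}^*\Big(\DG\big(G'',F_{\Theta_1}^{-1}\big)+G_1\Big)F_{g^\sharp},
\]
where $G_1$ is exponentially local and has arbitrarily small norm. We choose $\theta$ so that the middle factor is bounded below.

Next apply the observation to the polynomial $D=\wh{\Theta^\sharp}-\DG(\wh{\Theta_1},\wh{\Theta^\sharp_{22}})$, where $\Theta^\sharp_{22}$ is the lower right block. This represents the same operator with a local middle factor. Lemma~\ref{lem:sos} now yields a filter $c=\gamma g^\sharp$ with
\[
\partial^\sharp\Theta^\sharp=T_{b^\sharp}^*T_{b^\sharp}+T_c^*T_c .
\]
Since $\det\wh\theta=1$, the filter $\theta^{-1}$ is finitely supported. Define
\[
\wh{\mathring\phi}:=\wh\theta\,\wh{\phi^\sharp},\qquad \mathring a:=\theta^\uparrow a^\sharp\theta^{-1},\qquad \mathring b:=\begin{bmatrix}b^\sharp\\c\end{bmatrix}\theta^{-1}.
\]
Conjugating the last identity by $F_\theta^{-1}$ gives $I-T_{\mathring a}^*T_{\mathring a}=T_{\mathring b}^*T_{\mathring b}$. By \eqref{jet}, $\|\wh{\mathring\phi}(0)\|=1$. So the vector derived from $\mathring\phi$ by $\mathring b$ is a tight framelet, by Lemma~\ref{lem:tel}. It begins with $\psi$, is derived from $\phi$, and has $m$ vanishing moments. Finally, inserting \eqref{jet} into $\wh{\mathring b}\wh{\mathring\phi}=\bo(|\xi|^m)$ and into the refinement equation gives \eqref{balanced}.
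\end{proof}

If the truncation in Step 5 of Proposition~\ref{prop:key} is omitted, the same argument controls the number of added generators.

\begin{cor}\label{cor:one}
Let $d=1$, and let $\phi$ have stable shifts and one sum rule. If $\psi$ is derived from $\phi$, $\wh\psi(0)=0$ and $B(\psi)<1$, then $\psi$ can be completed to a tight framelet by $(\dt-1)r$ exponentially decaying functions.
\end{cor}

For $\dm=2$ and $r=1$ one function suffices. This answers \cite[Problem~2.6]{br20} affirmatively for this class of wavelets.

\begin{proof}
Carry out Steps 1--4 of Proposition~\ref{prop:key} for $Q_{\psi_0,\eps^0}-Q_\psi$, with $\kappa=0$ and no auxiliary inputs. Thus $\cH=L_2$ and $Y=\cA_0$. Let $D\ge0$ be the operator in \eqref{exact}, and put $L:=\cA_1X$, so that $T_aL=I$.

The map $x\mapsto x'$ is now onto. Given $w$, write $Xw=x'$; then $Yx=Lw$. By \eqref{shift} and \eqref{schur},
\[
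\la F_{\Theta_*}w,w\ra=\la Kx',x'\ra\ge\la WF_gLw,F_gLw\ra+\la F_{\Theta_*}Lw,Lw\ra .
\]
This says $\la DLw,Lw\ra\le0$, so $DL=0$. On the other hand, if $T_av=0$, then $(Xv)'\in\ker Y$. In that case \eqref{coercive} gives $\la Dv,v\ra=\la K(Xv)',(Xv)'\ra\ge c\|v\|^2$ for some $c>0$.

Hence the real-analytic polyphase symbol of $D$ has constant rank $(\dt-1)r$. Its range is a complex vector bundle over the circle, so it has a continuous frame. Approximation, projection and orthonormalization give a real-analytic orthonormal frame $V$. Then $D=C^*C$ with $C:=(V^*DV)^{1/2}V^*$. So $D=T_\gamma^*T_\gamma$ for an analytic filter $\gamma$ with $(\dt-1)r$ rows. Define $\eta$ by $\wh\eta(\dm\xi)=\wh\gamma(\xi)\wh\phi(\xi)$. Lemma~\ref{lem:tel} gives $Q_\eta=\|\cdot\|^2-Q_\psi$.
\end{proof}

\section{Wavelet Systems without Refinable Structure}\label{sec:general}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
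Let $\vartheta$ be a tight framelet with $m$ vanishing moments, derived from $\mathring\phi$ as in item (2) of Theorem~\ref{thm:complete} with no prescribed generators. For $J\ge0$, telescoping gives $\psi^\ell=\psi^\ell_J+\rho^\ell_J$, where
\[
\psi^\ell_J:=\sum_k\la\psi^\ell,\mathring\phi_{J;k}\ra\mathring\phi_{J;k},\qquad
\rho^\ell_J:=\sum_{n\ge J}\sum_kc^\ell_n(k)\vartheta_{n;k},\qquad c^\ell_n(k):=\la\psi^\ell,\vartheta_{n;k}\ra .
\]
There is an integer $L$ such that every $c_n^\ell$ is supported in $I_n:=\Z^d\cap\dm^n[-L,L)^d$. All $\vartheta_{n;k}$ with $n\ge0$ and $k\in I_n$ are supported in one compact set $\mathcal C$.

Since $\vartheta$ has compact support and mean zero, $\|c_n^\ell\|_{l_2}$ is bounded by a constant times the $L_2$ modulus of continuity of $\psi^\ell$ at $C\|\dm^{-n}\|$. As $\psi\in H^\tau$, these norms decay geometrically. Therefore
\[
t_{J,\ell}:=\sum_{n\ge J}\|c^\ell_n\|\to0\qquad\text{as }J\to\infty .
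\]

By the Cauchy--Schwarz inequality, the bounded Hermitian form
\[
f\mapsto t_{J,\ell}\sum_{n\ge J}\|c_n^\ell\|\sum_{k\in I_n}\|\la f,\vartheta_{n;k}\ra\|^2-|\la f,\rho^\ell_J\ra|^2
\]
is nonnegative. It is given by a positive operator $S$ on $L_2(\mathcal C)$ that annihilates the polynomials of degree less than $m$. For an orthonormal basis $(e_i)$ of $L_2(\mathcal C)$, the form equals $\sum_i|\la f,\zeta^{\ell,i}\ra|^2$ with $\zeta^{\ell,i}:=S^{1/2}e_i$. These functions are supported in $\mathcal C$ and have $m$ vanishing moments.

The set $I_n$ consists of $(2L)^d$ complete residue systems modulo $\dm^n\Z^d$. So $\sum_{k\in I_n}Q_{\vartheta_{n;k}}=(2L)^dQ_\vartheta$. Summing the preceding identity over all dilates and translates gives
\begin{equation}\label{rem}
Q_{\rho_J^\ell}+\sum_iQ_{\zeta^{\ell,i}}=(2L)^dt_{J,\ell}^2\,\|\cdot\|^2 .
\end{equation}
Both $\psi_J$ and $\vartheta$ have $m$ vanishing moments. Both are derived from the refinable vector function with entries $\mathring\phi(\dm^J\cdot-\gamma)$, where $\gamma$ runs through representatives of $\Z^d/\dm^J\Z^d$. By \eqref{bessel} and \eqref{rem}, $B(\psi)<\infty$, and $Q_{\psi_J^\ell}\to Q_{\psi^\ell}$ uniformly on the unit sphere.

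For $t>0$, put $C_{t,\ell}:=|\eps_\ell|+\eps_\ell^2/t$. For all $x,y\in\C$,
\[
\eps_\ell|x+y|^2=(\eps_\ell-t)|x|^2-C_{t,\ell}|y|^2+\big|t^{1/2}x+\eps_\ell t^{-1/2}y\big|^2+(|\eps_\ell|+\eps_\ell)|y|^2 .
\]
Apply this to the coefficients of $\psi^\ell_J$ and $\rho^\ell_J$, and use \eqref{rem} for the negative term. We find that $c\|\cdot\|^2+Q_{\psi,\eps}$ equals
\[
\Big(c-(2L)^d\sum_\ell C_{t,\ell}\,t_{J,\ell}^2\Big)Q_\vartheta+\sum_\ell(\eps_\ell-t)Q_{\psi_J^\ell}
\]
plus countably many forms $Q_\eta$. Each such $\eta$ has $m$ vanishing moments, and their supports lie in one compact set. If $t$ is small and then $J$ is large, the displayed form is at least $\frac\delta2\|\cdot\|^2$. Theorem~\ref{thm:main} factors it with finitely many compactly supported generators, which completes the proof.
\end{proof}

\section{Two Examples}\label{sec:ex}

In both examples $d=1$ and $\dm=2$.

\begin{exmp}\label{ex:haar}
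Let $h$ be the Haar wavelet, $0<t<1$, and $\psi:=h+th_{1;0}$. This is the classical Riesz wavelet that has no dual wavelet (see \cite{dh02}), so extension principles for dual framelets cannot detect it. It is derived from the orthonormal refinable vector $\phi=(1_{[0,1]},h)^\tp$.

Write $x$, $x'$, $x''$ for the coefficients of $f$ with respect to $h_{j;k}$, $h_{j+1;2k}$, $h_{j+1;2k+1}$. For either choice of sign,
\[
|x+tx'|^2\pm t|x\mp x'|^2\pm t(1\pm t)|x''|^2=(1\pm t)|x|^2\pm t(1\pm t)\big(|x'|^2+|x''|^2\big).
\]
Summing over $j$ and $k$ gives
\[
Q_\psi\pm Q_{\eta_\pm}=(1\pm t)^2\|\cdot\|^2,\qquad
\eta_\pm:=\big(\sqrt t\,(h\mp h_{1;0}),\ \sqrt{t(1\pm t)}\,h_{1;1}\big)^\tp .
\]
The upper sign gives a tight completion of $\psi/(1+t)$. The lower sign exhibits $\psi/(1-t)$ as the positive part of a quasi-tight framelet. The corresponding matrices in Theorem~\ref{thm:bounds} are the constants
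\[
\wh{\Theta_\pm}=\DG\big((1\pm t)^2,\ \pm t(1\pm t)\big),
\]
and $\wh{\Theta_-}$ is indefinite. Testing on the span of $\{h_{j;0}\}_{j\in\Z}$ shows that the bounds $(1\pm t)^2$ are optimal.
\end{exmp}

\begin{exmp}\label{ex:sharp}
Let $\phi$ be the hat function on $[-1,1]$. Then
\[
\wh a(\xi)=\cos^2(\xi/2),\qquad E(\xi):=\sum_k|\wh\phi(\xi+2\pi k)|^2=\frac{2+\cos\xi}{3}.
\]
Let $\psi$ be the semi-orthogonal spline wavelet given by $\wh b(\xi):=c_0e^{-i\xi}\wh a(\xi+\pi)E(\xi+\pi)$. Below, $\sum$ denotes the sum over the two points $\xi$ and $\xi+\pi$. We have
\[
\sum\wh a\,\ol{\wh b}\,E=0,\qquad \sum|\wh a|^2E=E(2\xi),\qquad E_\psi(2\xi):=\sum|\wh b|^2E .
\]
Different levels of $\psi$ are orthogonal, so $B(\psi)=\max E_\psi$. Choose $c_0$ so that $B(\psi)=1$. Then $\|\cdot\|^2-Q_\psi$ is a nonnegative signed wavelet form derived from $\phi$. We claim that it is not equal to $Q_\eta$ for any $\eta$ derived from $\phi$.

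Suppose that such an $\eta$ exists, with filter $c$. The operator
\[
S:=\sum_{j\le0}\cA_j^*(T_b^*T_b+T_c^*T_c)\cA_j=I-\sum_{j\ge1}\cA_j^*(T_b^*T_b+T_c^*T_c)\cA_j
\]
vanishes on $\ker\cA_0$, by the first expression. By the second, it is local, commutes with integer translations, and satisfies $S\le I$. The hat function has a compactly supported dual function, so $\cA_0$ has a local right inverse. It follows that $S=\cA_0^*F_\Theta\cA_0$ for a filter $\Theta$, and that
\[
\lambda:=\wh\Theta E\le1,\qquad \partial\Theta=T_b^*T_b+T_c^*T_c .
\]
Test the inequality $\cM_{a,\Theta}\ge P_b^*P_b$ on the vectors formed by the values of $E\ol{\wh a}$ and of $E\ol{\wh b}$ at $\xi$ and $\xi+\pi$. This gives
\[
\sum\lambda|\wh a|^2E\ge\lambda(2\xi)E(2\xi),\qquad \sum\lambda|\wh b|^2E\ge E_\psi(2\xi)^2 .
\]
At a maximum point of $E_\psi$, the second inequality forces $\lambda(\xi_0)=1$ at some $\xi_0$ with $\wh b(\xi_0)\ne0$. Since $\wh b(0)=0$, we may take $\xi_0\in(0,2\pi)$. The first inequality then gives $\lambda(2^{-n}\xi_0)=1$ for all $n\ge0$. So the trigonometric polynomial $\wh\Theta E$ is identically $1$, which is impossible for $E=(2+\cos\xi)/3$.

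Thus $\delta>0$ is needed in item (2) of Theorem~\ref{thm:main}, and the infimum in Theorem~\ref{thm:bounds} need not be attained.
\end{exmp}

\end{document}
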